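# Exact Critical Casimir Amplitude of Anisotropic Ising Systems up to the Breakdown of Weak Anisotropy: Crossover from Conformal to Lifshitz Finite-Size Scaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The critical finite-size free energy of the fully anisotropic triangular-lattice Ising model with periodic boundary conditions is determined up to and including the border where weak anisotropy breaks down. The result is an explicit scaling function with a rigorous error bound that is uniform in the couplings and in the size and shape of the torus. The same function describes a three-parameter family of free-fermion models. It is modular invariant but not conformally invariant, and it contains the conformal formula of Dohm and Wessel as a limit. It also shows how their self-similar structure is cut off. For a typical torus of size $L$ with skew principal axes and a large ratio $q$ of the principal correlation lengths, the Casimir force is of order $L^{-2}\min(q,L^{2/3})$, hence of order $L^{-4/3}$ at the border. For a random aspect ratio we derive the limit law of the force throughout the crossover. Attraction and repulsion are equally likely.

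---

Confining a system at its critical point produces a long-ranged Casimir force [1]. In a weakly anisotropic system its amplitude depends on the orientation of the principal axes and on the ratio $q$ of the principal correlation lengths [2]. For the two-dimensional Ising universality class with periodic boundary conditions, Dohm and Wessel [3] obtained this dependence from the torus partition function of conformal field theory (CFT) [4], using a shear transformation and two universality hypotheses. Their formula develops a self-similar structure as $q\to\infty$, where weak anisotropy breaks down. However, it takes the limit of large size at fixed $q$, and so it does not tell how much of this structure a system of given size displays. They named the crossover to strong anisotropy as an open problem.

The conformal formula has since been tested by simulation [5], rederived by a generalized shear transformation [6], and carried over to corner free energies [7]. For fixed couplings it also follows from the lattice calculation of Nash and O'Connor [8] and from the asymptotic theorem of Kenyon, Sun, and Wilson [9], which requires a nondegenerate anisotropy matrix and tori of bounded shape. On the border itself the domain walls become nonintersecting directed paths. For such paths Kenyon and Wilson [10] found the leading term of the free energy near rational aspect ratios. A crossover between linear and quadratic dispersion is also known from quantum chains near a Lifshitz point [11]. To our knowledge, no earlier result connects the two regimes on a torus or gives the Casimir force between them.

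In this Letter we solve this problem for the triangular-lattice Ising model of Ref. [3] and for a larger solvable family. No universality hypothesis is used. The couplings may approach the border at any rate as the system grows.

We consider spins $\sigma_x=\pm1$ on $\mathbb Z^2$ that are periodic under a sublattice $\Gamma$ of index $N$. Each plaquette carries a nonnegative weight that is invariant under reversal of its four spins. The weight is $1$ if the spins agree, $a$ or $b$ if a straight domain wall crosses the plaquette in direction $e_1$ or $e_2$, and $c$ if the spins alternate. In the four remaining cases one corner disagrees with the other three. Let $d$ be the product of the weights for the corners $x$ and $x+e_1+e_2$, and $d'$ the product for the other two corners. We assume

$$
d+d'=ab+c,\qquad a+b+c=1,\qquad a_0\le a<1 . \tag{1}
$$

The first two conditions are the free-fermion and criticality conditions [12]. The number $a_0>0$ is fixed. Unless stated otherwise, constants $C$ and $O(\cdot)$ symbols depend only on $a_0$.

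For the triangular-lattice Ising model with reduced couplings $K_1,K_2,K_3$ along $e_1,e_2,e_1+e_2$,

$$
a=e^{-2(K_2+K_3)},\quad b=e^{-2(K_1+K_3)},\quad c=e^{-2(K_1+K_2)},\quad d=ab,\quad d'=c. \tag{2}
$$

Its ferromagnetic critical surface is the open triangle $a+b+c=1$, and weak anisotropy breaks down on the border $abc=0$. Lattice symmetries permute $a,b,c$, and $\Gamma$ is arbitrary. Thus $a_0=1/3$ covers the whole closed triangle except its three trivial vertices. The family (1) also contains checkerboard and honeycomb Ising models, after summation over one sublattice [13].

With $Z$ the partition function and $f_b$ the bulk free energy per site, the critical finite-size free energy is

$$
\mathcal F_c=-\ln Z-Nf_b . \tag{3}
$$

For a rectangle $\Gamma=L\mathbb Z\times L_\parallel\mathbb Z$ with $\rho=L/L_\parallel$, the Casimir force is $L^{-2}X_c$, where

$$
X_c=-\rho L\,\frac{\mathcal F_c(L+j)-\mathcal F_c(L)}{j} \tag{4}
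$$

and $j$ is a microscopic step specified below.

The argument has three steps. Step 1 replaces the isotropizing shear, which is singular on the border, by one that remains regular. Step 2 constructs the scaling function. Step 3 compares it with the lattice model, winding vector by winding vector, and gives the main result (19). The Casimir amplitude (23) and its limit law (24) then follow. The technical estimates are proved in the Supplemental Material (SM).

*Step 1:* Let $Z^{(h)}$ be the total weight of the closed wall configurations in the homology class $h\in\Gamma/2\Gamma$, so that $Z=2Z^{(0)}$. Let $\chi:\Gamma\to\{\pm1\}$ be one of the four characters. The Pfaffian solution [12], with Kasteleyn's sign rule on the torus [9,14], states that

$$
Z_\chi\equiv Z^{(0)}-\sum_{h\ne0}\chi(h)Z^{(h)}\qquad\text{obeys}\qquad Z_\chi^2=\prod_\theta P(\theta). \tag{5}
$$

The product runs over the $N$ momenta $\theta=(\theta_1,k)$ with $e^{i\theta\cdot x}=\chi(x)$ on $\Gamma$, and

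$$
\begin{aligned}
P&=\alpha(k)-2\,\mathrm{Re}\,[e^{i\theta_1}B(k)],\\
\alpha&=|1-be^{ik}|^2+|a+ce^{ik}|^2,\\
B&=a-bc+(c-ab)\cos k+i(d'-d)\sin k .
\end{aligned} \tag{6}
$$

These formulas need only the free-fermion condition. That condition also gives $(a+ce^{ik})(1-be^{-ik})=\mathrm{Re}\,B+i(d+d')\sin k$, and therefore

$$
R^2\equiv\alpha^2-4|B|^2=\big(|1-be^{ik}|^2-|a+ce^{ik}|^2\big)^2+16\,dd'\sin^2k . \tag{7}
$$

In particular $P>0$ whenever $a+b+c<1$. To fix the sign of $Z_\chi$, give every wall segment an extra factor $\vartheta\in[0,1]$, which preserves the free-fermion condition. Then $Z_\chi=1$ at $\vartheta=0$ and $Z_\chi\neq0$ for $\vartheta<1$, so $Z_\chi\ge0$ at criticality. There $P$ vanishes only at $\theta=0$. Hence

$$
Z=\frac12\sum_{\chi\ne1}\prod_\theta P(\theta)^{1/2},\qquad f_b=-\frac12\int\frac{d^2\theta}{(2\pi)^2}\ln P . \tag{8}
$$

We introduce three nonuniversal parameters,

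$$
\varepsilon=\frac{b+ac}{2(a+c)^2},\qquad v=\frac{2(d'-d)}{b+ac},\qquad g=\frac{4\sqrt{dd'}}{b+ac}. \tag{9}
$$

By (1), $\varepsilon$ is comparable to $b+c$, and $v^2+g^2=4(c+ab)^2/(b+ac)^2$ lies between $4a_0^2$ and $4/a_0^2$. At criticality, (6) and (7) become

$$
P=\frac{\alpha+R}{2}\,|1-\lambda e^{i\theta_1}|^2,\quad \lambda=\frac{2B}{\alpha+R},\quad R=\varepsilon\,\alpha(0)\sqrt{4(1-\cos k)^2+g^2\sin^2k}. \tag{10}
$$

The quadratic part of $P$ is proportional to $(\theta_1+\varepsilon vk)^2+\varepsilon^2g^2k^2$. For the model (2), this form is proportional to the anisotropy matrix of Refs. [2,3]. Taking $q\ge1$, we obtain $q+q^{-1}=[1+\varepsilon^2(v^2+g^2)]/(\varepsilon g)$. Thus $q\to\infty$ exactly when $\varepsilon g\to0$. For example, $K_1=K_2$ and $K_3/K_1\to-1$ give $\varepsilon\to1$, $v\to-1$, and $g\to0$.

Our shear transformation does not involve $g$:

$$
x=(x_1,x_2)\ \longmapsto\ \xi=(t,y),\qquad t=\varepsilon x_1,\quad y=x_2-vt . \tag{11}
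$$

It maps $\Gamma$ to a lattice $\Lambda\subset\mathbb R^2$ of cell area $A=\varepsilon N$.

*Step 2:* For $g,D\ge0$, not both zero, and $p=(\omega,k)$, set

$$
E(k)=|k|\sqrt{g^2+D^2k^2},\qquad Q(p)=\omega^2+E(k)^2,\qquad H_u(\xi)=\int\frac{d^2p}{(2\pi)^2}e^{-ip\cdot\xi-uQ(p)} . \tag{12}
$$

For any lattice $\Lambda$ and character $\chi\ne1$, let $\Lambda^*_\chi$ be the set of $p$ with $e^{ip\cdot\xi}=\chi(\xi)$ on $\Lambda$. We define

$$
\Phi_\chi=\frac12\int_0^\infty\frac{du}{u}\Big[\sum_{p\in\Lambda_\chi^*}e^{-uQ(p)}-AH_u(0)\Big],\qquad
\Phi(\Lambda;g,D)=-\ln\Big(\frac12\sum_{\chi\ne1}e^{-\Phi_\chi}\Big). \tag{13}
$$

The function $\Phi$ is smooth in $\Lambda$, and it and its derivatives are continuous in $(g,D)$ [SM (i)]. It is modular invariant, since (13) uses no basis of $\Lambda$. It is also invariant under $y\to-y$. A change of variables gives the scaling law

$$
\Phi(\Lambda;g,D)=\Phi\big(\mathrm{diag}(l_t^{-1},l_y^{-1})\Lambda;\ g\,l_t/l_y,\ D\,l_t/l_y^2\big),\qquad l_t,l_y>0 . \tag{14}
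$$

Every lattice produced by (11) has a basis $(0,W)$, $(M,S)$ with $W,M>0$. For the rectangle, $W=L_\parallel$, $M=\varepsilon L$, and $S=-vM$. With $\chi_1=\chi(0,W)$ and $\chi_2=\chi(M,S)$ we find [SM (ii)]

$$
\Phi_\chi=\frac{MW}{\pi}\int_0^{g/D}\frac{\kappa\sqrt{g^2-D^2\kappa^2}}{\chi_1e^{\kappa W}-1}\,d\kappa\;-\sum_{k:\ e^{ikW}=\chi_1}\ln\big|1-\chi_2\,e^{ikS-ME(k)}\big| . \tag{15}
$$

For $D=0$ the first term equals $-\pi gM/12W$ if $\chi_1=-1$ and $\pi gM/6W$ if $\chi_1=1$. Jacobi's product formulas then identify the three factors $e^{-\Phi_\chi}$ with $|\theta_i(\tau)/\eta(\tau)|$, $i=2,3,4$, where $\tau=(S+igM)/W$. Thus $\Phi(\Lambda;g,0)$ is the CFT free energy $\mathcal F^{\rm CFT}_c(\tau)$. For the rectangle, $\tau=\rho\varepsilon(-v+ig)$ is the modular parameter of Ref. [3]. We now show that the lattice model is described uniformly by $D=1$.

*Step 3:* Define the lattice and continuum kernels

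$$
G(x)=-\int\frac{d^2\theta}{(2\pi)^2}e^{-i\theta\cdot x}\ln P(\theta),\qquad \mathcal G(\xi)=\int_0^\infty\frac{du}{u}H_u(\xi). \tag{16}
$$

For $\chi\neq1$, Poisson summation gives

$$
-\ln Z_\chi-Nf_b=\frac N2\sum_{x\in\Gamma\setminus0}\chi(x)G(x),\qquad \Phi_\chi=\frac A2\sum_{\xi\in\Lambda\setminus0}\chi(\xi)\mathcal G(\xi). \tag{17}
$$

Both sums are understood with the same smooth cutoff, which is then removed [SM (i)]. Their difference converges absolutely, by the following central estimate [SM (iii)]. For $D=1$, all weights (1), and all $x\in\mathbb Z^2\setminus0$,

$$
|G(x)-\varepsilon\,\mathcal G(\xi)|\le\frac{C\varepsilon}{r(\xi)^4},\qquad r(\xi)=|y|+|t|^{1/2}+g|t| . \tag{18}
$$

The function $r$ defines a translation-invariant metric. Let $\ell=\min_{\xi\in\Lambda\setminus0}r(\xi)$. For $\kappa\ge1$ we have $r(t/\kappa^2,y/\kappa)\le r(t,y)/\kappa$, so multiplying the radius of a ball by $\kappa$ multiplies its area by at most $\kappa^3$. The open balls of radius $\ell/2$ around lattice points are disjoint. Hence at most $(3\kappa)^3$ lattice points have $r\le\kappa\ell$, and summation over dyadic shells gives $\sum_{\Lambda\setminus0}r^{-4}\le C\ell^{-4}$.

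The two quantities in (17) therefore differ by at most $CA/\ell^4$. The three terms of $Z$ in (8) are positive, so the same bound holds for the logarithm of their sum. This proves our main result: *for all weights (1) and all tori,*

$$
\boxed{\ \big|\mathcal F_c-\Phi(\Lambda;g,1)\big|\le C\,\frac{A}{\ell^{4}}\ } \tag{19}
$$

*with a constant that depends only on $a_0$.* The microscopic weights enter $\Phi$ only through the shear (11) and the parameter $g$. This extends multiparameter universality, within the family (1), to the whole crossover.

Equation (19) also gives an error bound for the conformal formula. For $g>0$, the kernels $\mathcal G$ with $D=1$ and $D=0$ differ by at most $Cg^{-1}(|y|+g|t|)^{-4}$ [SM (iii)]. The same lattice-point count yields

$$
\big|\mathcal F_c-\mathcal F_c^{\rm CFT}(\tau)\big|\le\frac{CA}{g\,\ell_0^4},\qquad \ell_0=\min_{\Lambda\setminus0}\,(|y|+g|t|). \tag{20}
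$$

If $\tau$ stays in a compact set modulo modular transformations, then $\ell_0^2$ is comparable to $gA$ and the bound is of order $1/(g^3A)$. For fixed couplings and shape this is $O(L^{-2})$. If $\varepsilon$ and $\rho$ are of order one, it is small as long as $q\ll L^{2/3}$.

Next we determine the heights of the peaks of the self-similar structure. From now on we consider rectangles with $L_\parallel\to\infty$ and with $s\equiv\varepsilon\rho=M/W$ in a fixed interval $[s_1,s_2]\subset(0,\infty)$, on which constants may depend. Suppose that $vs=n'/n$ in lowest terms, with $n$ fixed. Then, uniformly in $g$,

$$
\mathcal F_c=-\frac{W}{2\pi n}\int_{-\infty}^{\infty}\ln\Big(1+e^{-nM|k|\sqrt{g^2+k^2}}\Big)dk+O_n(1). \tag{21}
$$

To prove this, note that $(nM,0)$ is a primitive vector of $\Lambda$, so two characters equal $-1$ on it. For these characters, the phase $\varpi=\chi_2e^{ikS}$ in (15) cycles through the roots of $\varpi^n=-1$. For each root, $\ln|1-\varpi e^{-ME(k)}|$ has total variation $O_n(1)$ in $k$. Its sum over the corresponding momenta is therefore $W/(2\pi n)$ times its integral, up to $O_n(1)$. The identity $\prod_\varpi(1-\varpi X)=1+X^n$ produces the integral in (21). The first term of (15) is $O(1)$, and so is $A/\ell^4$, because $\ell\ge\min(W,M^{1/2})$. Finally, the vanishing of $Z_\chi$ for $\chi=1$ turns (5) into $Z_\chi=2\sum_{\chi(h)=-1}Z^{(h)}$. The third $Z_\chi$ is thus at most the sum of the other two, which completes the proof.

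For $g^2M\gg1$, the leading term of (21) approaches the conformal value $-\pi W/(12gn^2M)$, which diverges as $g\to0$. For $g^2M\ll1$ it saturates at

$$
-\frac{(1-2^{-1/2})\,\zeta(3/2)\,W}{2\sqrt{\pi M}\;n^{3/2}} .
$$

For $a=b=1/2$ this agrees with Theorem 1 of Ref. [10]. The self-similar peaks of Ref. [3] and the critical resonances of Ref. [10] are thus two limits of the single function (21).

We now turn to the Casimir amplitude for typical aspect ratios. Its scale and the crossover variable are

$$
m=\frac1{g+A^{-1/3}},\qquad z=gm\in[0,1). \tag{22}
$$

Apply (14) with $l_t=(Am)^{1/2}$ and $l_y=(A/m)^{1/2}$. This maps $\Lambda$ to a lattice $\hat\Lambda$ of unit cell area and gives

$$
\Phi(\Lambda;g,1)=\Psi_z(\hat\Lambda),\qquad \Psi_z\equiv\Phi\big(\,\cdot\,;z,(1-z)^{3/2}\big).
$$

The endpoints $z=1$ and $z=0$ are the conformal and Lifshitz limits. Let $U_\gamma(t,y)=(t,y+\gamma t)$, and define the shear derivative

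$$
Y_z(\hat\Lambda)=\partial_\gamma\Psi_z(U_\gamma\hat\Lambda)\big|_{\gamma=0}.
$$

In (4) we take any integer $j$ for which $\varepsilon j$ lies between two fixed positive constants. The choice $j=1$ is allowed unless $\varepsilon\to0$. Then, *uniformly in the weights (1) and for $\hat\Lambda$ in any compact set,*

$$
X_c=-\rho^2\,\frac{\partial\Phi(\Lambda;g,1)}{\partial\rho}+O\Big(\frac{\rho m^2}{L_\parallel}\Big)=\rho m\Big[v\,Y_z(\hat\Lambda)+O\Big(\frac1m+\frac m{L_\parallel}\Big)\Big]. \tag{23}
$$

The derivative is taken at fixed $L_\parallel$ and is given explicitly by (15). Note that $m/L_\parallel=O(L_\parallel^{-1/3})$.

For the proof, write the metric in the rescaled coordinates,
$$r=l_y\big[|\hat y|+(1-z)^{3/4}|\hat t|^{1/2}+z|\hat t|\big].$$
On a compact set of lattices this gives $\ell\ge l_y/C$, so the error in (19) is $O(m^2/L_\parallel^2)$. The step $L\to L+j$ has relative size $\delta=j/L$, which is comparable to $1/L_\parallel$. At fixed $l_t$ and $l_y$ it acts on $\hat\Lambda$ by

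$$
(\hat t,\hat y)\mapsto\big((1+\delta)\hat t,\ \hat y-vm\delta\,\hat t\,\big).
$$

This map differs from the identity by $O(m/L_\parallel)$. Taylor's formula gives

$$
\mathcal F_c(L+j)-\mathcal F_c(L)=\delta\,\rho\,\partial_\rho\Phi+O(m^2/L_\parallel^2),\qquad \rho\,\partial_\rho\Phi=-vmY_z+O(1).
$$

Multiplication by $-\rho/\delta$ proves (23).

A relative change of $\rho$ by $1/m$ thus moves $\hat\Lambda$ by at most a distance of order one. In the conformal formula $1/m$ is replaced by $g$, which produces arbitrarily fine structure as $g\to0$. In the lattice model this refinement stops at $A^{-1/3}$.

For large $m$ the amplitude oscillates rapidly with $\rho$, and we can determine its statistics. We use horocycle equidistribution, in the way Marklof did for theta sums [15]. Let $L_\parallel\to\infty$ and $g\to0$ with $gL_\parallel^{2/3}\to\bar g\in[0,\infty]$. Choose $L$ uniformly among the integers with $s\in[s_1,s_2]$. Then

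$$
\frac{X_c}{v\rho m}\ \longrightarrow\ Y_{\bar z}(\Lambda_{\rm H})\quad\text{in distribution},\qquad \bar z=\frac{\bar g\,s^{1/3}}{1+\bar g\,s^{1/3}} . \tag{24}
$$

Here $s$ is uniform on $[s_1,s_2]$, and $\bar z=1$ if $\bar g=\infty$. The lattice $\Lambda_{\rm H}$ is independent of $s$ and is drawn from the invariant (Haar) probability measure on $\mathrm{SL}_2(\mathbb R)/\mathrm{SL}_2(\mathbb Z)$. *The limit law is symmetric and has no atom at zero.* The proof is in SM (iv).

Consequently the force is attractive or repulsive with limiting probability $1/2$ each, and $|X_c|$ is of exact order $\rho m$ in probability. If $\varepsilon$ stays away from zero, then $q$ is comparable to $1/g$ and $A$ to $L^2$. The force is then of order

$$
L^{-2}\min\big(q,L^{2/3}\big). \tag{25}
$$

The conformal growth proportional to $q$ therefore ends at the scale $q\sim L^{2/3}$ found in (20). Beyond it the force decays as $L^{-4/3}$. For $\bar g=0$, its normalized distribution $Y_0(\Lambda_{\rm H})$ contains no parameter of the model.

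*Conclusion and outlook –* We have derived the critical free energy and Casimir amplitude of anisotropic Ising models with errors that remain controlled where weak anisotropy breaks down. Modular invariance survives the crossover, while the conformal divergence of the force is replaced by a new power law with a universal distribution. The proofs are restricted to the critical point of the solvable family (1). They make no statement about the $\varphi^4$ model of Ref. [3], whose border may belong to a different universality class. It remains open whether the crossover function is stable under nonintegrable interactions and how it changes with temperature and boundary conditions.

## Supplemental Material

### (i) Regularity of the scaling function and the winding sums (17)

In this part, constants are locally uniform in $\Lambda$ and in $(g,D)\ne(0,0)$.

Define $k_u>0$ by $uE(k_u)^2=1$. In the variables $\omega'=u^{1/2}\omega$ and $k'=k/k_u$,
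$$uQ=\omega'^2+\vartheta k'^2+(1-\vartheta)k'^4$$
for some $\vartheta\in[0,1]$. Hence

$$
H_u(t,y)=u^{-1/2}k_u\,\tilde H_u(u^{-1/2}t,\,k_uy), \tag{S1}
$$

where the $\tilde H_u$ form a bounded set of Schwartz functions.

For $u\le1$ we have $u^{-1/4}/C\le k_u\le Cu^{-1/2}$. By Poisson summation, the bracket in (13) equals $A\sum_{\xi\ne0}\chi(\xi)H_u(\xi)$. By (S1), this sum and its derivatives with respect to a basis of $\Lambda$ vanish faster than any power as $u\to0$.

For $u\ge1$, the sum over $p$ and its derivatives decay exponentially, because $0\notin\Lambda_\chi^*$. Also $H_u(0)\le Cu^{-1/2}$. Dominated convergence now gives the convergence, smoothness, and continuity claimed after (13). The same bounds show that $\mathcal G$ is continuous away from the origin.

To define the sums (17), take a Schwartz function $\phi$ with $\phi(0)=1$ whose Fourier transform has compact support. Insert the factor $\phi(\kappa\xi)$ in both sums and let $\kappa\to0$. In Fourier space this factor is convolution with an approximate identity of shrinking support.

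On the lattice, $\sum_\theta e^{i\theta\cdot x}$ equals $N\chi(x)$ on $\Gamma$ and zero elsewhere. Thus $N\sum_{x\in\Gamma}\chi\,\phi\,G$ is the sum over $\theta$ of the smoothed function $-\ln P$. It tends to $-2\ln Z_\chi$, since $\ln P$ is continuous at these momenta. The term $x=0$ equals $2Nf_b$. This proves the first identity in (17).

In the continuum, consider $\sum_{\xi\ne0}\chi(\xi)\phi(\kappa\xi)H_u(\xi)$. For $u\le1$ it is dominated as above. For $u\ge1$ and small $\kappa$, Poisson summation bounds it by $C(e^{-u/C}+u^{-1/2})$, because the smoothing around $\Lambda^*_\chi$ does not reach $p=0$. Dominated convergence in $u$ proves the second identity.

### (ii) The product formula (15)

The identity

$$
\int_0^\infty\frac{du}{u}\,\frac{e^{-t^2/4u-uE^2}}{\sqrt{4\pi u}}=\frac{e^{-|t|E}}{|t|} \tag{S2}
$$

gives, for $t\ne0$,

$$
\mathcal G(t,y)=\frac1{|t|}\int\frac{dk}{2\pi}\,e^{-iky-|t|E(k)} . \tag{S3}
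$$

Letting $t\to0$ shows that, for $y\neq0$, $\mathcal G(0,y)$ is the distributional Fourier transform of $-E$. For $D>0$, the Stieltjes transform of the semicircle gives

$$
E(k)=Dk^2+\frac{g^2}{2D}-\frac2\pi\int_0^{g/D}\frac{\kappa^2\sqrt{g^2-D^2\kappa^2}}{k^2+\kappa^2}\,d\kappa .
$$

The polynomial part does not contribute at $y\ne0$. Therefore

$$
\mathcal G(0,y)=\frac1\pi\int_0^{g/D}\kappa\sqrt{g^2-D^2\kappa^2}\;e^{-\kappa|y|}\,d\kappa . \tag{S4}
$$

This extends to $D=0$ by continuity.

The set $\Lambda_\chi^*$ is given by $e^{ikW}=\chi_1$ and $e^{i\omega M}=\chi_2e^{-ikS}$. At fixed $k$,

$$
\sum_\omega e^{-u\omega^2}=\frac M{\sqrt{4\pi u}}\sum_{n\in\mathbb Z}(\chi_2e^{ikS})^n\,e^{-n^2M^2/4u}.
$$

Insert this into (13). By (S2), the terms $n\ne0$ give the logarithms in (15). If $k=0$ occurs, then $\chi_2=-1$, and its contribution follows by letting $E\downarrow0$ under the $u$ integral.

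The terms $n=0$, together with $-AH_u(0)$, give $MW\sum_{n'\ge1}\chi_1^{n'}\mathcal G(0,n'W)$ after Poisson summation in $k$. This sum and the $u$ integral can be interchanged by (S1). Summing the geometric series in (S4) yields the first term of (15).

### (iii) The kernel estimate (18)

Here $D=1$, so $E\ge\max(k^2,g|k|)$. Write $f=O^*(F)$ if
$$|f^{(i)}(k)|\le CF(k)|k|^{-i}\qquad (0\le i\le5,\ k\ne0).$$
Uniformly in $g$, we have $E=O^*(E)$ and $k^2/(k^2+g^2)=O^*(1)$.

*A Fourier bound.* If $f=O^*(|k|^3)$, and $f$ and its derivatives decay rapidly at infinity, then

$$
\Big|\int f(k)e^{-iky}dk\Big|\le Cy^{-4}. \tag{S5}
$$

Indeed, the region $|k|<1/|y|$ contributes $O(y^{-4})$. On the rest, integrate by parts five times. Each boundary term is $O(y^{-4})$, and the remainder is at most $C|y|^{-5}\int_{1/|y|}^\infty k^{-2}dk$.

*The function $\lambda$.* By (1) and (6), $\alpha-2$ and $B-1$ are $O(\varepsilon)$ together with all their derivatives. Also $\alpha\ge a_0^2$ and $\alpha(0)=2B(0)=2(a+c)^2$. Fix a small $k_0\le1$ depending only on $a_0$. Since $|\lambda|^2=(\alpha-R)/(\alpha+R)$, for $|k|\le k_0$ we have

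$$
-\ln\lambda=\operatorname{artanh}(R/\alpha)-i\arg B .
$$

The function $\arg B$ is smooth and odd, has derivatives $O(\varepsilon)$, and has slope $\varepsilon v$ at zero. Moreover,

$$
\frac{4(1-\cos k)^2+g^2\sin^2k}{E^2}=1+k^2\,\frac{k^2w_1(k)+g^2w_2(k)}{k^2+g^2}
$$

with fixed smooth functions $w_1,w_2$. Thus (10) gives $R/\alpha=\varepsilon E\,[1+O^*(k^2)]$. As $E=O^*(|k|)$ in this range, we obtain

$$
-\ln\lambda=\varepsilon\,[-ivk+E(k)+\Delta(k)],\qquad \Delta=O^*(|k|^3),\qquad |k|\le k_0. \tag{S6}
$$

We take $k_0$ small enough that $|\Delta|\le E/2$.

For $k_0/2\le|k|\le\pi$, $R$ is comparable to $\varepsilon$ and its derivatives are $O(\varepsilon)$. In this range $|\lambda|\le e^{-\varepsilon/C}$, and both $\lambda-1$ and $\ln[(\alpha+R)/2]$ are $O(\varepsilon)$ together with their derivatives.

*Splitting the integrals.* Both kernels are even, so we may assume $x_1=n\ge0$. First let $n\ge1$, so that $t=\varepsilon n>0$. Expanding the logarithm of (10) gives

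$$
G(x)=\frac\varepsilon t\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,\lambda^ne^{-ikx_2}. \tag{S7}
$$

Let $\psi$ be a fixed smooth cutoff that equals $1$ for $|k|\le k_0/2$ and $0$ for $|k|\ge k_0$. By (S3), (S6), and (S7),

$$
\frac{2\pi t}{\varepsilon}\,(G-\varepsilon\mathcal G)=\int f\,e^{-iky}dk+I-J, \tag{S8}
$$

where

$$
f=\psi\,\big(e^{-t(E+\Delta)}-e^{-tE}\big),\qquad I=\int_{-\pi}^\pi(1-\psi)\lambda^ne^{-ikx_2}dk,\qquad J=\int_{\mathbb R}(1-\psi)e^{-tE-iky}dk .
$$

We must bound the right side of (S8) by $Ctr^{-4}$. For the first term,

$$
f=-t\psi\Delta\int_0^1e^{-t(E+\vartheta\Delta)}d\vartheta=O^*\big(t|k|^3e^{-tE/4}\big).
$$

Direct integration and (S5) give

$$
\Big|\int f e^{-iky}dk\Big|\le Ct\,\min\{y^{-4},\,t^{-2},\,(gt)^{-4}\}\le Ctr^{-4}. \tag{S9}
$$

Now put $t_0=a_0/4$, so that $|x_2-y|=|v|t\le1/2$ for $t\le t_0$. There are four cases.

*Case $t\ge t_0$.* On the support of $1-\psi$, the derivatives of order at most four of $\lambda^n$ are $O(e^{-t/C})$, and those of $e^{-tE}$ are $O(e^{-tk^2/2})$. Integration by parts gives
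$$|I|\le Ce^{-t/C}(1+|x_2|)^{-4},\qquad |J|\le Ce^{-t/C}(1+|y|)^{-4}.$$
Since $r\le C(1+t)(1+\min\{|x_2|,|y|\})$, both terms are $O(tr^{-4})$.

*Case $0<t<t_0$ and $x_2=0$.* Here $r\le Ct^{1/2}$. Equations (S7) and (S3) give $|G|\le\varepsilon/t$ and $|\mathcal G|\le t^{-3/2}$, which imply (18) directly.

*Case $0<t<t_0$ and $x_2\ne0$.* Here $r$, $|y|$, and $|x_2|$ are comparable. The fourth derivative of $(1-\psi)(\lambda^n-1)$ is $O(t)$. That of $(1-\psi)(e^{-tE}-1)$ is $O(t/(1+k^2))$, because $|\partial_k^4e^{-tE}|\le CtEk^{-4}$. With $\hat\psi(y)=\int\psi e^{-iky}dk$, four integrations by parts give

$$
I=-\hat\psi(x_2)+O(tx_2^{-4}),\qquad J=-\hat\psi(y)+O(ty^{-4}). \tag{S10}
$$

Since $\hat\psi$ is a Schwartz function and $|x_2-y|\le Ct$, we get $I-J=O(tr^{-4})$.

*Case $t=0$.* Now $y=x_2\ne0$ and
$$2\pi G=-\int_{-\pi}^{\pi} e^{-iky}\ln[(\alpha+R)/2]\,dk .$$
For $|k|\le k_0$, the logarithm equals $\ln|B|+\varepsilon(E+\mathrm{Re}\,\Delta)$. Subtracting $\varepsilon\psi(E+\mathrm{Re}\,\Delta)$ from it therefore leaves a smooth periodic function with derivatives $O(\varepsilon)$. Applying (S5) to $\psi\,\mathrm{Re}\,\Delta$, we find

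$$
2\pi G/\varepsilon=-\int\psi E\,e^{-iky}dk+O(y^{-4}).
$$

On the other hand, the second formula in (S10) gives
$$2\pi t\,\mathcal G(t,y)=\int\psi\,(e^{-tE}-1)e^{-iky}dk+O(ty^{-4}).$$
Dividing by $t$ and letting $t\to0$ yields the same expression for $2\pi\mathcal G(0,y)$. This completes the proof of (18).

*Comparison with $D=0$.* For $g>0$ and all $k\ne0$,

$$
0\le E-g|k|=\frac{|k|^3}{g+\sqrt{g^2+k^2}}=O^*(|k|^3/g).
$$

Interpolating the exponent as for $f$ gives, for $t>0$,
$$e^{-tE}-e^{-tg|k|}=O^*\big(tg^{-1}|k|^3e^{-tg|k|/2}\big).$$
By (S3), (S5), and direct integration, the kernels for $D=1$ and $D=0$ differ by at most $Cg^{-1}\min\{y^{-4},(gt)^{-4}\}$. The case $t=0$ follows by continuity. This is the bound used for (20).

### (iv) The limit law (24)

We use two published results on lattices of unit cell area.

- If $w$ is uniform on a fixed interval, then $\Lambda_{\beta,w}=\{(\beta n,(n'+wn)/\beta):n,n'\in\mathbb Z\}$ converges in distribution to $\Lambda_{\rm H}$ as $\beta\to0$ [16].
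- For Haar-almost every lattice $\Lambda$, the orbit $\{U_\gamma\Lambda:\gamma\in\mathbb R\}$ is dense [17].

*Convergence.* For the rectangle, $\hat\Lambda=\Lambda_{\beta(s),-vs}$ with

$$
\beta(s)^2=s/m=gs+(s/L_\parallel)^{2/3}\to0 .
$$

Since $v^2+g^2\ge4a_0^2$ and $g\to0$, every subsequence has a further subsequence along which $v$ has a nonzero limit. It suffices to treat such a subsequence.

First let $s$ be continuous and uniform. Applying the equidistribution theorem to each subinterval of $[s_1,s_2]$ shows that $(s,\Lambda_{\beta(1),-vs})$ converges to the independent pair $(s,\Lambda_{\rm H})$. The ratio $\beta(s)/\beta(1)$ converges uniformly to a positive continuous function. Haar measure is invariant under diagonal matrices of determinant one, so $(s,\hat\Lambda)$ has the same limit. Also $z\to\bar z$ uniformly in $s$.

Rounding $L$ to an integer changes $s$ by $O(1/L_\parallel)$. It changes $\hat\Lambda$ by a matrix within $O(m/L_\parallel)$ of the identity, and so does not affect the limit.

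The limit is a probability measure, so $\hat\Lambda$ lies in a suitable compact set with probability arbitrarily close to one. Equation (23), together with $m\to\infty$ and the joint continuity of $Y_z(\Lambda)$, now gives (24).

*Symmetry.* The reflection $y\to-y$ preserves $\Psi_z$ and Haar measure, and it reverses the sign of $Y_z$.

*Absence of an atom at zero.* Fix $z\in[0,1]$. We first show that $\gamma\mapsto\Psi_z(U_\gamma\Lambda)$ is real analytic. Shearing $\Lambda$ amounts to replacing $Q$ in (13) by $Q_\gamma=(\omega-\gamma k)^2+E^2$, with $H_u(0)$ unchanged. Outside any neighborhood of $p=0$ we have $Q\ge|p|^2/C$. For small complex $\gamma$, this gives $\mathrm{Re}\,Q_\gamma\ge Q/2$ on $\Lambda_\chi^*$ and $\mathrm{Re}\,Q_\gamma\ge Q/2-C$ everywhere. Since $u^{1/2}k_u\le C$ for $u\le1$, the bounds of part (i) hold uniformly for such $\gamma$. Each $\Phi_\chi$ is therefore holomorphic near $\gamma=0$. As $\Lambda$ is arbitrary, analyticity holds for all real $\gamma$.

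Next, $\Psi_z$ is not constant. Take $S=0$, $M=1/W$, and $\chi_1=\chi_2=-1$ in (15). Then
$$\Phi_\chi\le-\sum_k\ln\big(1+e^{-E(k)/W}\big)\to-\infty\qquad (W\to\infty).$$

It follows that $\Psi_z$ is nonconstant along every dense orbit. Hence, for almost every $\Lambda$, the function $\gamma\mapsto Y_z(U_\gamma\Lambda)$ has only isolated zeros. Invariance of Haar measure and Fubini's theorem give

$$
\Pr\,[Y_z(\Lambda_{\rm H})=0]=\int_0^1\Pr\,[Y_z(U_\gamma\Lambda_{\rm H})=0]\,d\gamma=0 .
$$

Averaging over $s$ gives the same conclusion for the limit law in (24).
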